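\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{cons}[Def]{Construction}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\UU}{\mathsf U}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{I}}
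\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\scal}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Equivariant descriptions of spectrahedra]{Equivariant descriptions of spectrahedra: exponential size and amenable symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a spectrahedron invariant under an amenable group of affine transformations can be described by an equivariant linear matrix inequality. If the spectrahedron has nonempty interior and is given by $d\times d$ matrices, then matrices of size $2^{O(d)}$ suffice, independently of the group and of the number of variables. We also show that exponential growth is unavoidable, even for compact connected groups, and that equivariant descriptions may fail to exist for $\SL_2(\R)$.
\end{abstract}
\maketitle

\section{Introduction}

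A set $S\subset\R^n$ is a \emph{spectrahedron} if
\[ S=\{x\in\R^n: M(x)\succeq0\} \]
for an affine-linear map $M\colon\R^n\to\Sym^2(V)$, where $\Sym^2(V)$ denotes the symmetric bilinear forms on a finite-dimensional real vector space $V$. We call $M$ a \emph{description} of $S$ of \emph{size} $\dim V$. The size governs the cost of optimizing over $S$ by semidefinite programming; for lower bounds on it, see, e.g., \cite{Kum16,LS26}. If a Lie group $\G$ acts affinely on $\R^n$, then $M$ is \emph{$\G$-equivariant} if $V$ is a $\G$-representation and $M(gx)(gv,gw)=M(x)(v,w)$ for all $g,x,v,w$.

For finite $\G$, an invariant spectrahedron is described equivariantly by the direct sum of the translates of any description, see \cite[\S2]{Kum21}. Bettiol, Kummer, and Mendes \cite{BKM25} proved that equivariant descriptions exist for all orthogonal actions of compact Lie groups. Starting from a monic description of size $d$, their construction has size at most $\binom{n+d-1}{n}$, see \cite[Rem.~3.10]{BKM25}. Since $n$ can be of order $d^2$, this bound can be as large as $d^{(1+o(1))d}$. Two questions remain: is compactness needed, and how large is the loss in size? Our first main result improves their theorem in both respects:

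\begin{mainthm}\label{thm:upper}
Let $S\subset\R^n$ be a nonempty spectrahedron with a description of size $d$, and let $c$ be the codimension of its affine hull. If $S$ is invariant under an affine action of an amenable Lie group $\G$, then $S$ has a $\G$-equivariant description of size at most $(c+1)\,2^{29(d+1)}$.
\end{mainthm}

Amenable groups include compact groups, solvable groups, and their extensions, such as Euclidean motion groups and minimal parabolic subgroups. They need not be connected or reductive, and they need not fix a point of $S$. The bound is new already for finite groups.

As in \cite{BKM25}, we restrict an averaged infinite-dimensional description to a subspace spanned by kernel vectors. The new point is that the kernel along a generic face can be computed from a few points in the span of that face, which lie in invariant varieties of small dimension. For noncompact $\G$, we combine this with a fixed point argument for triangular groups in the spirit of Vinberg \cite{Vin61}. In the special case of homogeneous cones, descriptions adapted to a simply transitive triangular group are classical, see \cite{Vin63,Chu03}.

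Our second main result shows that the exponential growth cannot be avoided:

\begin{mainthm}\label{thm:lower}
For $m\geq1$, let $C_m\subset\R^{5m+1}$ be the cone of positive-semidefinite tridiagonal quaternionic Hermitian matrices of order $m+1$. It has a description of size $d=4(m+1)$ and is invariant under an orthogonal action of $\SO(4)^m$, but every equivariant description has size at least $2^{d/4}$. If $m$ is even, the least size of an equivariant description is exactly $\frac13(2^{m+3}-5)$.
\end{mainthm}

Thus, for spectrahedra with nonempty interior, \emph{the worst-case size of an equivariant description is $2^{\Theta(d)}$}, whether one allows compact connected groups, compact groups, or amenable groups. Symmetry is known to force large size in related models, namely semidefinite lifts \cite{GPT13,FSP15} and determinantal representations of the permanent \cite{LR17}. Like the proof in \cite{LR17}, ours follows a chain of equivariant linear maps.

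Finally, the hypothesis on $\G$ in Theorem~\ref{thm:upper} cannot be dropped:

\begin{mainthm}\label{thm:sl2}
Every connected Lie group locally isomorphic to $\SL_2(\R)$ acts linearly on $\R^{27}$ preserving a spectrahedral cone that has no equivariant description. Consequently, a connected Lie group $\G$ is amenable if and only if, for every connected Lie subgroup $\mathsf H\subset\G$ and every affine $\mathsf H$-action, all $\mathsf H$-invariant spectrahedra have $\mathsf H$-equivariant descriptions.
\end{mainthm}

The example is the exceptional symmetric cone. For its full automorphism group, the obstruction is closely related to the exceptionality of the Albert algebra, cf.~Satake \cite{Sat72}; we show that a three-dimensional subgroup already detects it.

We do not determine the best base of the exponential, nor the optimal size when $n$ is much smaller than $d$, where the bound of \cite{BKM25} is better than ours. Theorem~\ref{thm:sl2} also does not assert that every non-amenable group itself has a counterexample.

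The paper is organized as follows. Section~\ref{sec:prelim} collects facts on spectrahedral cones and their boundaries. We treat compact groups in Section~\ref{sec:compact}, and complete the proof of Theorem~\ref{thm:upper} in Section~\ref{sec:amenable}. Theorems~\ref{thm:lower} and~\ref{thm:sl2} are proved in Sections~\ref{sec:lower} and~\ref{sec:sl2}.

\section{Preliminaries from Convex Algebraic Geometry}\label{sec:prelim}

\subsection{Spectrahedral cones}
Let $E$ be a finite-dimensional real vector space. A description $M\colon E\to\Sym^2(V)$, $V\ne0$, of a cone $C\subset E$ is \emph{definite} if it is linear and $M(e)\succ0$ for some $e$. In this case, the interior of $C$ is $\{x:M(x)\succ0\}$.

\begin{rem}\label{rem:definite}
Any description of a cone $C\neq E$ with nonempty interior yields a definite one of no larger size. Indeed, its linear part describes the recession cone, which is $C$. The kernel of this linear part at an interior point is the common kernel of all its values, and we may divide by it. For linear actions, both steps preserve equivariance.
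\end{rem}

\begin{lem}\label{lem:exact}
Let $C\subset E$ be a closed convex cone, and let $M\colon E\to\Sym^2(V)$ be linear. If $M$ is positive-semidefinite on $C$, positive-definite at some $e\in C$, and degenerate on $\partial C$, then $M$ describes $C$.
\end{lem}

\begin{proof}
If $M(x)\succeq0$ and $x\notin C$, then the half-open segment $[e,x)$ meets $\partial C$, although $M$ is positive-definite along it.
\end{proof}

\subsection{Boundary factors and faces}\label{sub:boundary}
Fix a definite description $M\colon E\to\Sym^2(\R^d)$ of $C$ with $M(e)=\Id_d$, and an inner product on $E$. Define the bilinear map $Q\colon\R^d\times\R^d\to E$ and, for $a\in E$, the subspaces $N(a)$ and $F(a)$ by
\begin{gather*}
\scal{Q(v,w),x}=v^TM(x)w,\\
N(a)=\ker M(a),\qquad F(a)=\{x\in E: N(a)\subset N(x)\}.
\end{gather*}
Note that $a\in F(a)$ and $F(a)^\perp=\spn Q(N(a),\R^d)$. For $a\in C$, we have
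\begin{equation}\label{eq:face}
F(a)=\{x\in E: a\pm\varepsilon x\in C\text{ for some }\varepsilon>0\},
\end{equation}
the span of the smallest face containing $a$, see \cite{RG95}. In particular, $F(ga)=gF(a)$ for all $a\in C$ and all linear automorphisms $g$ of $C$.

The vanishing ideal of $\partial C$ is generated by a square-free polynomial, see \cite[Lemma~2.1]{HV07} and \cite[Lemma~2.6]{BKM25}. This polynomial divides $\det M$. We call its irreducible factors $p$, normalized by $p(e)=1$, the \emph{boundary factors} of $C$. They are homogeneous, and there are at most $d$ of them.

Fix a boundary factor $p$, of degree $\delta$, with real zero set $X\subset E$. Both $X$ and $X\cap\partial C$ have vanishing ideal $(p)$. Hence $X$ is irreducible and $X\cap\partial C$ is Zariski-dense in it. We write
\[ p(y-te)=\prod_{l=1}^{\delta}(\lambda_l(y)-t). \]
The $\lambda_l(y)$ are eigenvalues of $M(y)$, so they are real. By G\aa rding \cite{Gar59}, the set of $z$ with $\lambda_1(z)=\dots=\lambda_\delta(z)=0$ is the linear subspace
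\[ L=\{z\in E: p(x+tz)=p(x)\text{ for all }x\in E,\ t\in\R\}. \]

Let $r\geq1$ be the minimum of $\dim N(a)$ on $X$. Consider the points $a\in X$ such that $\nabla p(a)\ne0$, $\dim N(a)=r$, and no irreducible factor of $\det M$ other than $p$ vanishes at $a$. Let $X^\circ$ consist of those among them for which $\dim F(a)$ is minimal. This is a nonempty Zariski-open subset of $X$, on which the orthogonal projection $\pi_a\colon E\to F(a)$ is a regular function of $a$.

The next lemma says that generic faces have codimension at most $d$. It is a convex version of the fact that determinantal hypersurfaces have small dual varieties, cf.~\cite{LMR13}.

\begin{lem}\label{lem:faces}
Let $a\in X^\circ$ and $0\neq v\in N(a)$.
\begin{enumerate}[\rm (i)]
\item $Q(v,v)$ is a nonzero multiple of $\nabla p(a)$. In particular, $\nabla p(a)\in F(a)^\perp$ and $\scal{\nabla p(a),e}\neq0$.
\item If $a\in\partial C$, then $C$ has a unique supporting hyperplane at $a$, and
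\[ L\subset F(a),\qquad F(a)^\perp=Q(v,\R^d). \]
\end{enumerate}
\end{lem}

\begin{proof}
Near $a$, the zero set of $\det M$ is the smooth hypersurface $X^\circ$, on which $M$ has constant rank. Extend $v$ to a smooth field $v(x)\in N(x)$ on it. Differentiating $M(x)v(x)=0$ gives $v^TM(y)v=0$ for every tangent vector $y$ at $a$. Since $\scal{Q(v,v),e}=|v|^2$, this proves (i).

If $a\in\partial C$, then constancy of the rank shows that this hypersurface lies in $C$ near $a$. So the supporting hyperplane is unique. Moreover, by \eqref{eq:face}, we have $y\in F(a)$ whenever $\det M(a+ty)=0$ for all $t$. This applies to $y\in L$, and to all $y$ with $M(y)v=0$. Thus $Q(v,\R^d)^\perp\subset F(a)$, and the reverse inclusion is clear.
\end{proof}

Let $Z=\R\cdot\nabla p(X)\subset L^\perp$, and let $Z_j$ be the set of sums of $j$ elements of $Z$. Since $0\in Z$, the sets $Z_j$ increase with $j$.

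\begin{lem}\label{lem:sums}
The following hold:
\begin{enumerate}[\rm (i)]
\item $X^\circ$ is dense in $X$ in the Euclidean topology.
\item There is $b\in X\cap(\R e+Z_\delta)$ such that $b+L$ meets $X^\circ$.
\item If $2\le\ell\leq\delta$, then there is $y\in Z_{\ell(\ell-1)/2}$ for which at least $\ell$ of the numbers $\lambda_l(y)$ are distinct.
\end{enumerate}
\end{lem}

\begin{proof}
The semialgebraic set $(X\setminus X^\circ)+\R e$ has dimension less than $\dim E$. Let $E^\circ$ be the complement of its closure. This set is open and dense. For $y\in E^\circ$, all points $a_l=y-\lambda_l(y)e$ lie in $X^\circ$, so (i) follows from continuity of roots.

By Lemma~\ref{lem:faces}~(i), the roots $\lambda_l(y)$ are simple for $y\in E^\circ$, and $\nabla\lambda_l(y)=\nabla p(a_l)/\scal{\nabla p(a_l),e}\in Z$. Thus, for $y\in E^\circ$ near $e$,
\[ \nabla\log p(y)=\sum_{l=1}^\delta\frac{\nabla\lambda_l(y)}{\lambda_l(y)}\in Z_\delta. \]
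The Hessian of $\log p$ at $e$ is the quadratic form $-\sum_l\lambda_l^2$, whose kernel is $L$. So $\nabla\log p$ is a submersion to $L^\perp$ near $e$, and $Z_\delta$ has nonempty interior in $L^\perp$. Hence there are $y\in Z_\delta$ and $z\in L$ with $y+z\in E^\circ$. The point $b=y-\lambda_1(y)e$ proves (ii).

For (iii), consider
\[ h(y)=\sum_{|I|=\ell}\ \prod_{\substack{l,l'\in I\\ l<l'}}\big(\lambda_l(y)-\lambda_{l'}(y)\big)^2 . \]
This is a nonnegative homogeneous polynomial of degree $\ell(\ell-1)$. It is positive on $E^\circ$ and invariant under translation by $L$, so $h|_{L^\perp}\ne0$. By the previous paragraph, $Z$ contains a basis of $L^\perp$. In the corresponding coordinates, the lexicographically leading monomial of $h$ has even exponents, because $h\geq0$. It therefore involves at most $\ell(\ell-1)/2$ coordinates, and $h$ does not vanish identically on the span of the corresponding basis vectors.
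\end{proof}

\section{Small equivariant descriptions for compact groups}\label{sec:compact}

In this section, $\K\subset\GL(E)$ is a compact group preserving a cone $C$ with a definite description $M$ of size $d$. By averaging, we choose a $\K$-invariant inner product on $E$ and a $\K$-fixed interior point $e$ of $C$. We normalize $M(e)=\Id_d$. The starting point is the following version of \cite[Construction~3.2]{BKM25}.

\begin{cons}\label{cons:avg}
Let $\cV$ be the space of continuous maps $\K\to\R^d$, with the action $(h\varphi)(k)=\varphi(h^{-1}k)$. Using the Haar probability measure, set
\[ \widetilde M(x)(\varphi,\psi)=\int_{\K}\varphi(k)^TM(k^{-1}x)\,\psi(k)\,\mathrm dk. \]
Then $\widetilde M$ is linear, $\K$-equivariant, and positive-semidefinite on $C$, and $\widetilde M(e)$ is the $L^2$ inner product.
\end{cons}

The group $\K$ permutes the boundary factors. Fix one of them, $p$, with the notation of Section~\ref{sub:boundary}. Its stabilizer $\K_p$ is an open subgroup of $\K$ that preserves $X$ and $L$. Let $\Gamma\subset E$ be the Zariski-closure of $\{Q(v,w):v,w\in\R^d\}$, and set
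\[ \Gamma_p=\bigcap_{k\in\K_p}k\Gamma. \]
This set is $\K_p$-invariant, Zariski-closed, and stable under multiplication by scalars.

\begin{lem}\label{lem:gamma}
We have $F(a)^\perp\subset\Gamma_p$ for all $a\in X^\circ$, and $Z\subset\Gamma_p$.
\end{lem}

\begin{proof}
Let $k\in\K_p$. For $a$ in the Zariski-dense subset $\partial C\cap X^\circ\cap k^{-1}X^\circ$ of $X$, we have $kF(a)^\perp=F(ka)^\perp\subset\Gamma$ by \eqref{eq:face} and Lemma~\ref{lem:faces}~(ii). Hence the regular map $(a,y)\mapsto k(y-\pi_ay)$ sends all of $X^\circ\times E$ into $\Gamma$. This is the first claim. The second follows from Lemma~\ref{lem:faces}~(i) and the density of $X^\circ$ in $X$.
\end{proof}

Set $N_0=\bigcap_{z\in L}N(z)$ and $\kappa(x)=\dim(N_0\cap N(x))$. The function $\kappa$ is upper semicontinuous in the Zariski topology, and invariant under translation by $L$. For $i\geq1$, let
\[ m_i=2^{2i-1},\qquad \Sigma_i=\R e+\underbrace{\Gamma_p+\dots+\Gamma_p}_{m_i\text{ summands}}. \]

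\begin{lem}\label{lem:points}
For each $i\geq1$, there is a regular map $x_i\colon X^\circ\to E$ such that $x_i(a)\in F(a)\cap\Sigma_i$ for all $a$, and
\begin{equation}\label{eq:halving}
\kappa(x_i(a))\leq\max\{r,\,2^{-i}d\}
\end{equation}
on a nonempty Zariski-open subset of $X^\circ$.
\end{lem}

\begin{proof}
We first find $b\in X\cap(\R e+Z_{m_i-1})$ with $\kappa(b)\le\max\{r,2^{-i}d\}$. If $2^i>\delta$, then $\delta\leq m_i-1$, and the point $b$ in Lemma~\ref{lem:sums}~(ii) has $\kappa(b)\leq r$. If $2^i\leq\delta$, take $y\in Z_{m_i-1}$ from Lemma~\ref{lem:sums}~(iii) with $\ell=2^i$. The $\lambda_l(y)$ include $2^i$ distinct eigenvalues of $M(y)$, so one of them has multiplicity at most $2^{-i}d$. For that eigenvalue, set $b=y-\lambda_l(y)e$.

Define $x_i(a)=\pi_ab$. Since $x_i(a)\in b+F(a)^\perp$, Lemma~\ref{lem:gamma} gives $x_i(a)\in\Sigma_i$. The condition $\kappa(\pi_ab)\leq\kappa(b)$ is Zariski-open in $a$. It holds for $a\in X^\circ$ close to $b$, because $a\in F(a)$ implies $|\pi_ab-b|\leq|a-b|$. Such points $a$ exist by Lemma~\ref{lem:sums}~(i).
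\end{proof}

We can now construct the kernel vectors. Parts (i) and (ii) below already give a $\K$-equivariant description of $C$ of size at most $d\,2^{24d}$. Part (iii) is needed for noncompact groups.

\begin{prop}\label{prop:compact}
There is a subset $\Phi\subset\cV$ such that:
\begin{enumerate}[\rm (i)]
\item $\dim\spn(\K\Phi)\leq d\,2^{24d}$;
\item if $V\subset\cV$ is a finite-dimensional subspace containing $\K\Phi$, then $\widetilde M|_V$ describes $C$;
\item for each $\varphi\in\Phi$, there is $v\in\R^d$ with $\widetilde M(x)(\varphi,\varphi)=v^TM(x)v$ for all $x\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work with one boundary factor $p$. Fix $s$ with $2^s>d$, and write $\mathbf x(a)=(x_1(a),\dots,x_s(a))$. Choose $a_0\in X^\circ\cap\partial C$ satisfying \eqref{eq:halving} for all $i\leq s$. By Lemma~\ref{lem:faces}~(ii), each space $N_0\cap N(x_i(a_0))$ contains $N(a_0)$, with equality for $i=s$.

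Let $d'=\dim N_0$, and regard $M(x)|_{N_0}\colon N_0\to\R^d$ as a $d\times d'$ matrix. Successively for $i=1,\dots,s$, select $d_i$ rows of $M(x_i(a_0))|_{N_0}$ so that the rows selected so far are a basis of the sum of the row spaces of the first $i$ matrices. Then $d_1\leq d$, and $d_i\leq\kappa(x_{i-1}(a_0))-r$ for $i\geq2$. Thus
\begin{equation}\label{eq:degrees}
d_1+\dots+d_s=d'-r,\qquad d_i\leq 2^{1-i}d.
\end{equation}
For $\mathbf y=(y_1,\dots,y_s)\in E^s$, take the rows in the same positions of the matrices $M(y_i)|_{N_0}$. Append $r-1$ constant rows, chosen so that the resulting $(d'-1)\times d'$ matrix has full rank at $\mathbf x(a_0)$. Let $\xi(\mathbf y)\in N_0$ be its vector of signed maximal minors (a nonzero constant if $d'=1$). The polynomial map $\xi$ is homogeneous of degree $d_i$ in $y_i$, and the set
\[ \Omega_p=\{a\in X^\circ\cap\partial C:\xi(\mathbf x(a))\neq0\} \]
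is Zariski-dense in $X$. Define $\psi_{\mathbf y}\in\cV$ by
\[ \psi_{\mathbf y}(k)=\begin{cases}\xi(k^{-1}\mathbf y)&\text{if }k\in\K_p,\\ 0&\text{otherwise,}\end{cases} \]
and set $\varphi_a=\psi_{\mathbf x(a)}$ for $a\in\Omega_p$. Note that $\varphi_a\neq0$.

We claim that $\varphi_a(k)\in N(k^{-1}a)$ for all $k\in\K_p$. The space $F(k^{-1}a)=k^{-1}F(a)$ contains $L$ and all $k^{-1}x_i(a)$. Hence $N(k^{-1}a)$ lies in $N_0$ and is annihilated by the $d'-r$ selected rows at $k^{-1}\mathbf x(a)$. If these rows are dependent, then $\varphi_a(k)=0$. Otherwise, their common kernel has dimension $r$ and contains $\varphi_a(k)$. It equals $N(k^{-1}a)$, since the latter has dimension at least $r$. This proves the claim, and therefore
\begin{equation}\label{eq:kernel}
\widetilde M(a)(\varphi_a,\,\cdot\,)=0\qquad\text{for all }a\in\Omega_p.
\end{equation}

Choose one $p$ from each $\K$-orbit of boundary factors, and let $\Phi$ consist of all the resulting $\varphi_a$. For $V$ as in (ii), equation \eqref{eq:kernel} and equivariance show that $\det\widetilde M|_V$ vanishes on each $k\Omega_p$, hence on each $kX$, hence on $\partial C$. So (ii) follows from Lemma~\ref{lem:exact}. The functional $x\mapsto\widetilde M(x)(\varphi_a,\varphi_a)$ supports $C$ at $a$, as does $x\mapsto v^TM(x)v$ for $0\ne v\in N(a)$. By Lemma~\ref{lem:faces}~(ii), they agree after rescaling $v$. This proves (iii).

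It remains to prove (i). For $h\in\K_p$, we have $h\psi_{\mathbf y}=\psi_{h\mathbf y}$. Thus
\[ W_p=\spn\{\psi_{\mathbf y}:\mathbf y\in\Sigma_1\times\dots\times\Sigma_s\} \]
is $\K_p$-invariant, and it contains the $\varphi_a$. The map $\mathbf y\mapsto\psi_{\mathbf y}$ is polynomial with values in a finite-dimensional space. Since $\Gamma_p\subset\Gamma$, Zariski-density shows that $W_p$ lies in the span of those $\psi_{\mathbf y}$ for which
\[ y_i=\sigma_i\tau_i\,e+\sum_{l=1}^{m_i}Q(v_{il},w_{il}),\qquad \sigma_i,\tau_i\in\R,\quad v_{il},w_{il}\in\R^d. \]
After this substitution, $\psi_{\mathbf y}$ is homogeneous of degree $d_i$ in the $m_id+1$ scalar variables $(\sigma_i,v_{i1},\dots,v_{im_i})$, and likewise in $(\tau_i,w_{i1},\dots,w_{im_i})$. Counting monomials gives
\[ \dim W_p\leq\prod_{i=1}^s\binom{m_id+d_i}{d_i}^2. \]
Put $\beta=2^{1-i}d$ and $t=2^{3i-2}$, so that $m_id=t\beta$ and $d_i\leq\beta$ by \eqref{eq:degrees}. The binomial theorem and the inequality $(1+1/t)^{t+1}\leq4$ yield
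\[ \binom{m_id+d_i}{d_i}\leq(1+t)^{d_i}\Big(1+\frac1t\Big)^{m_id}\leq(4t)^\beta=2^{3i\,2^{1-i}d}. \]
Since $\sum_{i\geq1}3i\,2^{1-i}=12$, we obtain $\dim W_p\leq2^{24d}$. Finally, $\dim\spn(\K W_p)\le[\K:\K_p]\dim W_p$. The indices $[\K:\K_p]$ of the chosen factors add up to the number of boundary factors, which is at most $d$.
\end{proof}

\section{From compact to amenable groups}\label{sec:amenable}

We use the following standard structure theorem. By Moore \cite{Moo79}, see also \cite[\S4.1]{Zim84}, the Zariski-closure of an amenable real linear group is amenable, so its semisimple part is compact. The stated form then follows from the Levi and Cartan decompositions \cite{Mos55,Mos56}.

\begin{prop}\label{prop:structure}
The Zariski-closure in $\GL(E)$ of the image of a representation of an amenable Lie group has the form $\K\ltimes\B$, with $\K$ compact and $\B=\A\ltimes\UU$. Here $\UU$ is the unipotent radical, and $\A$ is the identity component of an algebraic group that is diagonalizable over $\R$. Both $\A$ and $\UU$ are normalized by $\K$.
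\end{prop}

In particular, $\B$ is semialgebraic, solvable, connected, and simply connected. Its elements have positive eigenvalues, so it has no nontrivial compact subgroups. Equivariance under such a group requires no increase in size:

\begin{prop}\label{prop:triangular}
Suppose that $\B=\A\ltimes\UU$ as above preserves a cone $C$ with a definite description of size $d$, and let $e$ be an interior point of $C$. Then $C$ has a description $M$ of size $d$, linear with $M(e)=\Id_d$, that is equivariant for a representation $\rho\colon\B\to\GL_d(\R)$. Moreover, $\rho(\UU)$ is unipotent, $\rho(\A)$ is diagonalizable over $\R$, and $\chi^{-2}$ is a weight of $\A$ on $E$ for every weight $\chi$ of $\rho|_\A$.
\end{prop}

\begin{proof}
Let $\cM$ be the semialgebraic set of definite descriptions $E\to\Sym^2(\R^d)$ of $C$. The group $\B\times\GL_d(\R)$ acts on it by
\[ ((b,T)M)(x)=T^{-T}M(b^{-1}x)\,T^{-1}. \]
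Let $\cM_1\subset\cM$ be given by $M(e)=\Id_d$. A linear map with $M(e)=\Id_d$ lies in $\cM_1$ if and only if
\[ \lambda_{\min}(M(x))=\max\{t:x-te\in C\}\qquad\text{for all }x\in E. \]
Applying this to $\pm x$ shows that $\cM_1$ is compact. It meets every $\GL_d(\R)$-orbit.

Choose an orbit $\mathcal O\subset\cM$ of minimal dimension. It is closed in $\cM$, since its frontier is invariant and semialgebraic of smaller dimension. Let $\mathsf H$ be the stabilizer of some $M\in\mathcal O\cap\cM_1$, and let $\B_1$ be its image in $\B$. The group $\B_1$ is semialgebraic, so it is closed and has finitely many components. The compact set $\mathcal O\cap\cM_1$ maps onto $\B/\B_1$ under the natural map $\mathcal O\to\B/\B_1$. Hence $\B/\B_1^0$ is compact. A quotient of a simply connected solvable group by a closed connected subgroup is a Euclidean space, so $\B_1=\B$.

The kernel of $\mathsf H\to\B$ is a closed subgroup of $\mathsf O(d)$, so $\mathsf H$ is amenable. Being semialgebraic, it has the same identity component as its Zariski-closure in $\GL(E\oplus\R^d)$. Proposition~\ref{prop:structure} thus gives $\mathsf H=\K'\ltimes\B'$, where $\K'$ is compact and the elements of $\B'$ have positive eigenvalues. Neither $\B$ nor $\B'$ has nontrivial compact subgroups. Therefore $\K'$ maps trivially to $\B$, and $\B'\to\B$ is an isomorphism. So $\B'$ is the graph of a representation $\rho$ that makes $M$ equivariant, and all $\mathrm d\rho(Y)$ have real eigenvalues.

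Equivariance gives
\begin{equation}\label{eq:norm}
|\rho(b)v|^2=v^TM(b^{-1}e)\,v.
\end{equation}
Along a one-parameter subgroup $b=\exp(tY)$ of $\UU$, the right-hand side is polynomial in $t$, so $\mathrm d\rho(Y)$ is nilpotent. Along one of $\A$, it is a linear combination of exponentials, so $\mathrm d\rho(Y)$ has no nontrivial Jordan block. As $\A$ is abelian, $\rho(\A)$ is diagonalizable. The last claim follows from \eqref{eq:norm} for a weight vector $v$, by linear independence of characters.
\end{proof}

\begin{prop}\label{prop:cones}
Let $C\subset E$ be a cone that contains no line and has a definite description of size $d$. If an amenable Lie group $\G$ acts linearly on $E$ preserving $C$, then $C$ has a linear $\G$-equivariant description of size at most $2^{28d}$.
\end{prop}

\begin{proof}
Write the Zariski-closure of the image of $\G$ as $\K\ltimes\B$. It preserves the Zariski-closure of $\partial C$, whose complement has the interior of $C$ as a connected component. Hence the connected group $\B$ preserves $C$. Replacing $\K$ by the stabilizer of $C$ in $\K$, we may assume that $\G=\K\ltimes\B$.

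Choose a $\K$-fixed interior point $e$, and take $M$ and $\rho$ from Proposition~\ref{prop:triangular}. Apply Construction~\ref{cons:avg} and Proposition~\ref{prop:compact} to this $M$. The formula
\[ (b\varphi)(k)=\rho(k^{-1}bk)\,\varphi(k),\qquad b\in\B, \]
extends the $\K$-action on $\cV$ to a $\G$-action. Since $k^{-1}bx=(k^{-1}bk)k^{-1}x$, the map $\widetilde M$ is $\G$-equivariant. We claim that
\begin{equation}\label{eq:Bspan}
\dim\spn(\B\varphi)\leq d^2\,4^d\qquad\text{for all }\varphi\in\Phi.
\end{equation}

Since $C$ contains no line, $M$ is injective and $\dim E\leq d^2$. Let $\Lambda$ be the set of positive characters $\chi$ of $\A$ such that $\chi^{-2}$ is a weight on $E$. It has at most $d^2$ elements and is invariant under conjugation by $\K$. By Proposition~\ref{prop:triangular}, there are functions $\varphi_\chi\colon\K\to\R^d$ such that $g\varphi=\sum_{\chi\in\Lambda}\chi(g)\varphi_\chi$ for all $g\in\A$. So $\spn(\A\varphi)$ is spanned by at most $d^2$ elements $\psi\in\A\varphi$. As $\B=\UU\A$, it suffices to show that $\dim\spn(\UU\psi)\leq4^d$ for each of them.

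By Proposition~\ref{prop:compact}~(iii) and $\A$-equivariance, there is $v\in\R^d$ with $\widetilde M(x)(\psi,\psi)=v^TM(x)v$ for all $x$. Together with \eqref{eq:norm}, this gives
\[ \|u\psi\|_{L^2}^2=\widetilde M(u^{-1}e)(\psi,\psi)=|\rho(u)v|^2\qquad\text{for all }u\in\UU. \]
Let $\mathfrak u$ be the Lie algebra of $\UU$, so that $\UU=\exp\mathfrak u$. Since $\rho(\UU)$ is unipotent, the map $Y\mapsto\exp(Y)\psi$ is polynomial on $\mathfrak u$ of degree less than $d$. Let $\mathfrak u_v=\{Y\in\mathfrak u:\mathrm d\rho(Y)v=0\}$. For $Y\in\mathfrak u_v$, the polynomial curve $t\mapsto\exp(tY)\psi$ has constant norm, so it is constant. Choose a linear complement $\mathfrak m$ to $\mathfrak u_v$; it has dimension at most $d$. The set $\exp(\mathfrak m)\exp(\mathfrak u_v)$ contains a neighborhood of the identity, so polynomiality gives $\spn(\UU\psi)=\spn(\exp(\mathfrak m)\psi)$. This space has dimension at most $\binom{2d-1}{d}\leq4^d$, which proves \eqref{eq:Bspan}.

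Since $\K$ normalizes $\B$, the bound \eqref{eq:Bspan} also holds for $\varphi\in\K\Phi$. Choosing a basis of $\spn(\K\Phi)$ inside $\K\Phi$, we see that the $\G$-invariant space $V=\spn(\B\K\Phi)$ satisfies
\[ \dim V\leq d\,2^{24d}\cdot d^2\,4^d\leq2^{28d}. \]
By Proposition~\ref{prop:compact}~(ii), $\widetilde M|_V$ describes $C$.
\end{proof}

The passage to arbitrary spectrahedra needs some care, because invariant subspaces need not have invariant complements.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M_0+\sum x_jM_j$ describe $S$. The affine action on $\R^n\times\{1\}$ extends to a linear action on $\R^{n+1}$. It preserves the closed cone $C$ generated by $S\times\{1\}$, which is given by $t\geq0$ and $tM_0+\sum x_jM_j\succeq0$. The subspace $E=\spn C$ is invariant and has codimension $c$. By Remark~\ref{rem:definite}, $C\subset E$ has a definite description of size at most $d+1$, which factors through $E/(C\cap-C)$. Applying Proposition~\ref{prop:cones} in this quotient, we obtain a linear equivariant description $M'\colon E\to\Sym^2(V)$ of $C\subset E$ with $\dim V\leq2^{28(d+1)}$.

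To extend $M'$ to $\R^{n+1}$, consider the $\G$-representation
\[ V'=\big\{(v,f)\in V\oplus\Hom(\R^{n+1},V^*): f(x)=M'(x)(v,\cdot\,)\text{ for all }x\in E\big\}. \]
It projects onto $V$ and has dimension $(c+1)\dim V$. The quadratic form $(v,f)\mapsto f(x)(v)$ on $V'$ depends linearly and equivariantly on $x\in\R^{n+1}$. For $x\in E$, it is the pullback of $M'(x)$. Likewise, the quadratic form $(\alpha,\sigma)\mapsto\sigma\alpha(x)$ on $(\R^{n+1}/E)^*\oplus\R$ depends linearly and equivariantly on $x$, and it is positive-semidefinite exactly when $x\in E$. The direct sum of these two forms describes $C\subset\R^{n+1}$. Its restriction to $\R^n\times\{1\}$ is an equivariant description of $S$ of size $(c+1)(\dim V+1)\leq(c+1)2^{29(d+1)}$.
\end{proof}

\section{An exponential lower bound}\label{sec:lower}

For $x=(x_0,\dots,x_m)\in\R^{m+1}$ and $z=(z_1,\dots,z_m)\in\HH^m$, let
\[ T(x,z)=\begin{pmatrix}x_0&z_1&&\\ \bar z_1&x_1&\ddots&\\ &\ddots&\ddots&z_m\\ &&\bar z_m&x_m\end{pmatrix},\qquad C_m=\{(x,z):T(x,z)\succeq0\}. \]
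Viewing $T(x,z)$ as a real symmetric operator on $\HH^{m+1}$ gives a description of size $4(m+1)$. Conjugation by a diagonal matrix of unit quaternions turns $T(x,z)$ into the real matrix $T(x,|z_1|,\dots,|z_m|)$. So $C_m$ is invariant under $\G=\SO(4)^m$, where the $j$th factor rotates $z_j\in\HH\cong\R^4$.

We first use the diagonal scalings of $C_m$ to bring equivariant descriptions into block tridiagonal form.

\begin{lem}\label{lem:blocks}
Suppose that $C_m$ has a definite $\G$-equivariant description on $V$. Then there are orthogonal $\G$-representations $V_j$ with $V=V_0\oplus\dots\oplus V_m$, and equivariant $\R$-linear maps $R_j\colon\HH\to\Hom(V_{j-1},V_j)$, such that $C_m$ is described by the quadratic form
\begin{equation}\label{eq:blocks}
\sum_{j=0}^mx_j|v_j|^2+2\sum_{j=1}^m\scal{R_j(z_j)v_{j-1},v_j}.
\end{equation}
\end{lem}

\begin{proof}
Write the description as $\sum x_jA_j+\sum D_j(z_j)$. The forms $A_j$ are invariant and positive-semidefinite, and their sum is positive-definite. Put $V^j=\bigcap_{i<j}\ker A_i$, so that $V^0=V$ and $V^{m+1}=0$. Let $V_j$ be an invariant complement to $V^{j+1}$ in $V^j$, endowed with the inner product $A_j$.

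For $t>0$ and $|z_j|\leq1$, we have $t^{-1}A_{j-1}+tA_j\pm D_j(z_j)\succeq0$. It follows that $V^{j+1}\subset\ker D_j(z_j)$. Letting $t\to0$ also shows that $D_j(z_j)$ vanishes on $V_j\times V_j$. Thus $A_j$ and $D_j$ have nonzero $(l,l')$ blocks only for $l,l'\leq j$, and the $(j,j)$ block of $D_j$ is zero.

For $\varepsilon>0$, the substitution $x_j\mapsto\varepsilon^{2j}x_j$, $z_j\mapsto\varepsilon^{2j-1}z_j$ preserves $C_m$. Combine it with multiplication by $\varepsilon^{-l}$ on each $V_l$. This gives a new description of $C_m$, in which the $(l,l')$ blocks of $A_j$ and $D_j$ are multiplied by $\varepsilon^{2j-l-l'}$ and $\varepsilon^{2j-1-l-l'}$, respectively. As $\varepsilon\to0$, these descriptions converge to a map of the form \eqref{eq:blocks}. The limit is positive-semidefinite on $C_m$, degenerate on $\partial C_m$, and positive-definite at the identity matrix. So it describes $C_m$ by Lemma~\ref{lem:exact}.
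\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Remark~\ref{rem:definite} and Lemma~\ref{lem:blocks}, it suffices to consider descriptions of the form \eqref{eq:blocks}. Fix unit quaternions $z_j$, and write $R_j=R_j(z_j)$. The point whose only nonzero coordinates are $x_{j-1}=x_j=1$ and $z_j$ lies in $C_m$, so $\|R_j\|\leq1$. For $x=(1,2,\dots,2,1)$, we have $(x,z)\in\partial C_m$, and \eqref{eq:blocks} equals
\[ \sum_{j=1}^m\Big(|v_j+R_jv_{j-1}|^2+|v_{j-1}|^2-|R_jv_{j-1}|^2\Big). \]
This form vanishes at some nonzero vector. For that vector, $v_j=-R_jv_{j-1}$ and $|v_j|=|v_{j-1}|$ for all $j$. Hence all $V_j$ are nonzero, and $R_j\cdots R_{i+1}\neq0$ whenever $i<j$. Therefore
\[ z_{i+1}\otimes\dots\otimes z_j\longmapsto R_j(z_j)\cdots R_{i+1}(z_{i+1}) \]
is a nonzero equivariant linear map $(\R^4)^{\otimes(j-i)}\to\Hom(V_i,V_j)$. Its source is an outer tensor product of absolutely irreducible representations, so it is irreducible and the map is injective. Thus $\dim V_i\cdot\dim V_j\geq4^{j-i}$, and
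\[ \dim V_i+\dim V_j\geq2^{j-i+1}. \]
Taking $(i,j)=(0,m)$ gives $\dim V\geq2^{m+1}=2^{d/4}$. If $m=2h$, then pairing $V_{h-i}$ with $V_{h+i}$ gives
\[ \dim V\geq1+2\sum_{i=1}^h4^i=\tfrac13(2^{m+3}-5). \]

This value is attained. Let $V_h=\R$, and let $V_j$ be the real tensor product of the $|j-h|$ copies of $\HH$ corresponding to the off-diagonal entries between positions $h$ and $j$. Set $R_j(z_j)v=v\otimes z_j$ for $j>h$, and $R_j(z_j)^Tv=z_j\otimes v$ for $j\leq h$. Given $z$, choose an orthonormal basis of the $j$th copy of $\HH$ in which $z_j=(|z_j|,0,0,0)$. In the induced bases, \eqref{eq:blocks} is the direct sum of $T(x,|z_1|,\dots,|z_m|)$ and copies of some of its principal submatrices. So it describes $C_m$.
\end{proof}

\section{An invariant spectrahedron with no equivariant description}\label{sec:sl2}

Let $J\cong\R^{27}$ be the Euclidean Jordan algebra of $3\times3$ Hermitian matrices over the octonions $\OO$, with its trace inner product, and let $C\subset J$ be its cone of squares. We use the following standard facts, see \cite[Chaps.~III--V]{FK94}. The cone $C$ is self-dual. It is a spectrahedron, since $x\in C$ if and only if Jordan multiplication by $x$ is positive-semidefinite. It is preserved by $x\mapsto gxg^T$ for all $g\in\GL_3(\R)$. Its elements have nonnegative principal minors, including the determinant
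\[ \det x=x_{11}x_{22}x_{33}-x_{11}|x_{23}|^2-x_{22}|x_{13}|^2-x_{33}|x_{12}|^2+2\operatorname{Re}\big((x_{12}x_{23})\bar x_{13}\big). \]
Finally, if $f$ is a primitive idempotent, then $C\cap(\Id_3-f)^\perp=\R_{\geq0}f$.

Let $\eta$ be the $3\times3$ antidiagonal matrix with antidiagonal entries $1$. A connected Lie group $\G$ locally isomorphic to $\SL_2(\R)$ covers the identity component of $\SO(\eta)\cong\SO(2,1)$. We let $\G$ act on $\R^3$ through this covering, and on $J$ by $x\mapsto g^{-T}xg^{-1}$.

\begin{lem}\label{lem:form}
Suppose that $C$ has a $\G$-equivariant description. Then there are a finite-dimensional real vector space $W$ and an $\R$-bilinear map $H\colon W\times W\to\OO$ with the following properties. All matrices $\big(H(w_a,w_b)\big)_{a,b}$ with $w_1,w_2,w_3\in W$ lie in $C$, and every positive multiple of a primitive idempotent is of this form.
\end{lem}

\begin{proof}
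By Remark~\ref{rem:definite}, there is a definite equivariant description $M\colon J\to\Sym^2(V)$. Define a quadratic map $Q\colon V\to J$ by $\scal{Q(v),x}=M(x)(v,v)$. Then $Q(gv)=gQ(v)g^T$, $Q(V)\subset C$, and $\tr Q(v)>0$ for $v\neq0$. If $f$ is a primitive idempotent, then $\Id_3-f\in\partial C$. A nonzero $v\in\ker M(\Id_3-f)$ has $Q(v)\in\R_{>0}f$, so $\R_{>0}f\subset Q(V)$.

Let $v\in V$ be a weight vector of weight $\mu$ for the one-parameter subgroup covering $\operatorname{diag}(e^t,1,e^{-t})$. Then $Q(v)$ has weight $2\mu$ and a nonzero diagonal entry, so $\mu\in\{-1,0,1\}$. Hence $V$ is a sum of trivial representations and copies of $\R^3$. If $v$ is fixed, then the real part of $Q(v)$ is a multiple of $\eta$. So $Q(v)_{11}=0$, which forces $Q(v)_{13}=0$. The multiple is therefore zero, and $v=0$. We conclude that $V=W\otimes\R^3=W^3$, with trivial action on $W$.

As a representation, $J$ is the sum of the real symmetric matrices and seven copies of $\wedge^2\R^3$. The real symmetric matrices split into $\R\eta$ and an irreducible summand of dimension $5$. These three types are absolutely irreducible and pairwise nonisomorphic. By Schur's Lemma,
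\[ Q(w_1,w_2,w_3)_{ab}=H(w_a,w_b)+\eta_{ab}\sum_{k,l}\eta_{kl}\,\gamma(w_k,w_l), \]
where $\gamma$ and $\operatorname{Re}H$ are symmetric real bilinear forms, and $\operatorname{Im}H$ is skew-symmetric. The matrix $Q(0,w,0)\in C$ has $(1,1)$ entry $0$ and $(1,3)$ entry $\gamma(w,w)$. Hence $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl2}]
Suppose that $W$ and $H$ are as in Lemma~\ref{lem:form}. Let $u,v\in W$ satisfy $H(u,u)=H(v,v)=|H(u,v)|=1$. For any $w\in W$, the matrix associated with $(u,v,w)$ has determinant $-|H(u,w)-H(u,v)H(v,w)|^2$. It lies in $C$, so
\begin{equation}\label{eq:cocycle}
H(u,w)=H(u,v)H(v,w).
\end{equation}

Let $\mathbb A\subset\OO$ be a quaternion subalgebra, generated by orthonormal imaginary octonions $i,j$. Put $(q_1,q_2,q_3)=(1,i,j)$. The matrix $(\bar q_aq_b)$ is three times a primitive idempotent, so there are $w_1^{\mathbb A},w_2^{\mathbb A},w_3^{\mathbb A}\in W$ with $H(w_a^{\mathbb A},w_b^{\mathbb A})=\bar q_aq_b$. Given $w\in W$, set $y_a=H(w_a^{\mathbb A},w)$. By \eqref{eq:cocycle},
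\begin{equation}\label{eq:y}
y_1=iy_2,\qquad y_1=jy_3,\qquad y_2=-(ij)y_3.
\end{equation}
Thus $i(jy_3)=(ij)y_3$. We have $i(jy)=(ij)y$ for $y\in\mathbb A$, and $i(jy)=-(ij)y$ for $y\in\mathbb A^\perp$. Therefore $y_3\in\mathbb A$, and hence also $y_1,y_2\in\mathbb A$.

Now let $\mathbb A'$ be a quaternion subalgebra with $\mathbb A\cap\mathbb A'=\R$, and take $w=w_1^{\mathbb A'}$. The preceding paragraph, applied to $\mathbb A'$, shows that $\bar y_a=H(w_1^{\mathbb A'},w_a^{\mathbb A})\in\mathbb A'$. So all $y_a$ are real, and the first equation in \eqref{eq:y} gives
\[ H(w_1^{\mathbb A},w_1^{\mathbb A'})=0. \]

There is an infinite family of quaternion subalgebras with pairwise intersections $\R$. Indeed, given finitely many $\mathbb A_l$, choose an imaginary unit $i$ outside all of them. Left multiplication by $i$ makes $\{1,i\}^\perp$ a complex $3$-space. The quaternion subalgebras containing $i$ correspond to its complex lines, which form a manifold of real dimension $4$. Such a subalgebra meets $\operatorname{Im}\mathbb A_l$ nontrivially only if its line meets the projection of $\operatorname{Im}\mathbb A_l$ to $\{1,i\}^\perp$ nontrivially. These lines form a semialgebraic set of dimension at most $2$, so the family can always be enlarged.

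The corresponding vectors $w_1^{\mathbb A}$ form an infinite orthonormal family for $\operatorname{Re}H$, contradicting $\dim W<\infty$. This proves the first assertion.

For the second, recall that a connected Lie group is amenable if and only if its quotient by its radical is compact \cite[\S4.1]{Zim84}. Equivalently, its Lie algebra has no subalgebra isomorphic to $\mathfrak{sl}_2(\R)$. This condition passes to connected Lie subgroups, so Theorem~\ref{thm:upper} gives one implication (the empty set is described by the constant $-1$). The first assertion gives the other.
\end{proof}

\end{document}
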